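\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Nonlinear theory of soliton and vortex cores in non-equilibrium photon condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The size of solitons and vortices in a dye-based photon condensate has recently been estimated by the linear-response length $\xi=\sqrt{J/\gamma\kappa}$, with $J$ the kinetic coefficient, $\gamma$ the loss rate and $\kappa$ the thermalization parameter. We treat the nonlinear mean-field problem in the continuum, without linearization or fitting. We prove that a stationary dark soliton exists for every $\kappa\ge2$ and a vortex for every $\kappa\ge3$, and we enclose their profiles between bounds of relative separation $O(\kappa^{-2})$. The widths are universal multiples of $\xi$ to this accuracy, and the core density behaves as $r^2\ln(1/r)$. We also prove that this picture fails for weak thermalization. No stationary soliton with monotonic density exists for $\kappa\le1/4$, and no such circular vortex for $\kappa\le1/5$.
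\end{abstract}

\maketitle

\section{Introduction}

The core of a soliton or vortex reveals which nonlinearity restores the density of a quantum fluid \cite{CC}. In an atomic gas it is the repulsion between the particles. Photons that condense in a dye-filled cavity \cite{Klaers} hardly interact, so the restoring mechanism must come from the pump, the losses and the exchange with the molecules.

In one dimension, dark defects of dissipative wave equations generally emit waves, as do the Bekki--Nozaki holes of the complex Ginzburg--Landau equation \cite{BN,AK}. For photon condensates, Yzewyn and Wouters \cite{YW} linearized the classical field model of Ref.~\cite{GW1} around the uniform state at rest and obtained the healing length
\begin{equation}
\xi=\sqrt{J/\gamma\kappa}. \label{xi}
\end{equation}
They compared it with simulated solitons by assuming the width $2.49\,\xi$ of a hyperbolic tangent. They also noticed deviations from that shape, and a failure to relax for $\kappa\le0.2$.

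In two dimensions, Gladilin and Wouters \cite{GW2} found finite vortex cores in simulations, estimated their radius as $\sqrt{J/\gamma}$, and identified the outward currents that they emit. Reference~\cite{YW} related the core size to Eq.~\eqref{xi} through a fitted prefactor. Approximate solutions based on trial functions are available for a model with cubic gain saturation (see Ref.~\cite{Krauss} and work cited there). For the Ginzburg--Landau equation, Kopell and Howard \cite{KH} proved that spirals exist at sufficiently small twist. Their exponentially small wave number was derived by Hagan \cite{Hagan} and proved in Ref.~\cite{ABS}. These theorems concern smooth nonlinearities, whereas the one that arises here diverges in the core.

Linear response cannot decide whether a defect exists, and it does not fix its shape or width. In this article we obtain these from the nonlinear equations. For $\kappa\ge2$ we construct a soliton whose full width at half depth obeys
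\begin{equation}
c_1\xi\le\ell_{\rm FWHM}\le\frac{c_1\xi}{\sqrt{1-\kappa^{-2}}},\qquad c_1\approx2.06 . \label{width1}
\end{equation}
For $\kappa\ge3$ we construct a vortex whose density lies everywhere within a factor $1-\kappa^{-2}$ of a parameter-free profile. For small $\kappa$ we show that neither defect exists. The mathematical tools are standard: sub- and supersolutions for singular equations \cite{CRT}, and fixed-point theorems combined with a priori bounds \cite{GT}.

Section~\ref{model} states the model and Sec.~\ref{red} eliminates the reservoir. The soliton is treated in Sec.~\ref{sol}, the vortex in Sec.~\ref{vor} and weak thermalization in Sec.~\ref{weak}. Section~\ref{concl} concludes.

\section{Model}\label{model}

We use the continuum mean-field model of Refs.~\cite{GW1,YW},
\begin{align}
i\partial_t\psi&=-(1-i\kappa)J\nabla^2\psi+\tfrac i2G\psi, \label{gp}\\
\partial_tX&=-2J\nabla\cdot{\rm Im}(\psi^*\nabla\psi)+\gamma(\bar n-n). \label{rate}
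\end{align}
Here $n=|\psi|^2$, the photon mass is $1/2J$, and $\gamma\bar n$ is the pump. The net gain $G=B_{21}M_2-B_{12}M_1-\gamma$ depends on the densities $M_1$ and $M_2$ of ground-state and excited molecules, whose sum is fixed. The density of excitations is $X=n+M_2$.

As in the derivation of Eq.~\eqref{xi}, we take $\kappa=B_{12}M_1/2k_BT$ to be a positive constant. All results below refer to this model.

\section{Analytical derivation of the profile equation}\label{red}

Consider a steady state $\psi\propto e^{-i\omega t}$ and put $L=J\nabla^2\psi/\psi$. Equation~\eqref{rate} gives ${\rm Im}\,L=\frac\gamma2(\bar n/n-1)$. Equation~\eqref{gp} gives ${\rm Re}\,L=-\omega-\kappa\,{\rm Im}\,L$, together with
\begin{equation}
G=2\kappa\omega+(1+\kappa^2)\gamma(\bar n/n-1).
\end{equation}
The last relation only determines the reservoir. It shows that $M_1$, and hence $\kappa$, is nearly uniform wherever $n/\bar n\gg(1+\kappa^2)\gamma/[(B_{12}+B_{21})M_1]$. This threshold is below $10^{-6}$ for the parameters of Fig.~1 of Ref.~\cite{YW}.

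From now on we measure lengths in units of $\sqrt2\,\xi$ and densities in units of $\bar n$. With $\epsilon=1/\kappa$ and $\Omega=2\omega/\gamma\kappa$, the two relations for $L$ become
\begin{equation}
\nabla^2\psi+\Omega\psi+(1-i\epsilon)(1/n-1)\psi=0 . \label{closed}
\end{equation}
No adiabatic approximation has been made, and $\kappa$ is the only model parameter left. In terms of $\mathbf u={\rm Im}(\psi^*\nabla\psi)$ and $\mathbf s=\kappa\mathbf u+\frac12\nabla n$, Eq.~\eqref{closed} reads
\begin{equation}
\nabla\cdot\mathbf u=\epsilon(1-n),\qquad \nabla\cdot\mathbf s=|\nabla\psi|^2-\Omega n . \label{bal}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
|\mathbf s|^2\le(1+\kappa^2)\,n\,|\nabla\psi|^2. \label{cs}
\end{equation}

In dimension $d$, set $m=d-1$. We write $\psi={\rm sgn}(x)\,a(r)e^{i\Theta(r)}$ with $r=|x|$ for a soliton, and $\psi=a(r)e^{i\Theta(r)\pm i\varphi}$ for a vortex. With $y=a\Theta'$ and $\mathcal La=-(a'+ma/r)'$, we obtain
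\begin{align}
&\mathcal La+(1-\Omega)a=\frac{1-y^2}{a}, \label{A}\\
&u=ay=\frac{\epsilon}{r^m}\int_0^r(1-n)\,t^m dt . \label{U}
\end{align}
The lower limit of the integral expresses that there is no point source at the origin. By a \emph{defect} we mean a solution with $a>0$ for $r>0$, in which $a$ is continuous and nondecreasing from $a(0)=0$ to $a(\infty)=1$. The frequency $\Omega$ is one of the unknowns.

Every defect emits a wave. Equation~\eqref{U} implies $u/r\to0$ and $u'\to0$ at infinity. Average Eq.~\eqref{A} against a fixed smooth bump translated to infinity. The term $\mathcal La$ drops out after integration by parts, and we find
\begin{equation}
\Omega=q^2,\qquad q=\lim_{r\to\infty}u=\lim_{r\to\infty}\Theta' .
\end{equation}
For $d=1$, Eq.~\eqref{U} gives $q>0$. For $d=2$, suppose $q=0$. By Eqs.~\eqref{bal} and \eqref{cs}, the positive function $W=rs$ would obey $rW'\ge W^2/(1+\kappa^2)$ and diverge at finite $r$. Hence $q>0$ in both cases, for every $\kappa$.

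The far field is therefore never the state at rest that underlies Eq.~\eqref{xi}. For the soliton, linearization around $(a,u)=(1,q)$ gives $1-n\propto e^{-\lambda r}$, where $\lambda$ is the positive root of
\begin{equation}
\lambda^3-(2-4q^2)\lambda-4\epsilon q=0 .
\end{equation}
Equation~\eqref{xi} corresponds to the value $\lambda=\sqrt2$ at $q=0$. For the vortex, $\int_0^r(1-n)t\,dt\sim\kappa qr$, so the density does not heal exponentially at all. The variance of the density deficit then diverges with the system size. We therefore measure cores by their width at $n=1/2$.

\section{Soliton}\label{sol}

Let $\kappa\ge2$ and $\Lambda=(1-\epsilon^2)^{-1/2}$, so that $\Lambda\le2/\sqrt3<6/5$. Equation~\eqref{A} can be written as
\begin{equation}
a''=-\Big(\frac1a-a\Big)(1-k),\qquad k=\frac{y^2-q^2a^2}{1-a^2}.
\end{equation}
We use $a\in(0,1)$ as the independent variable. Given a continuous function $k(a)$ with $0\le k\le\epsilon^2$, the slope $p=a'>0$ follows from
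\begin{equation}
p^2=2\int_a^1\Big(\frac1t-t\Big)[1-k(t)]\,dt . \label{p2}
\end{equation}
Thus $V/\Lambda^2\le p^2\le V$, where $V=a^2-1-2\ln a$. Define $f=(1-a^2)/p$ and
\begin{equation}
Y=\frac1a\int_0^af,\quad H=\frac{a}{1-a^2}\int_a^1f,\quad Q=\int_0^1f .
\end{equation}
Equation~\eqref{U} says that $y=\epsilon Y$ and $q=\epsilon Q$. Since $Y-aQ=(1-a^2)(Y-H)$, we obtain a soliton from any fixed point of
\begin{equation}
\mathcal Tk=\epsilon^2(Y-H)(Y+aQ).
\end{equation}

The map is controlled by the elementary bounds
\begin{equation}
\frac{9(1-a^2)^2}{2(1+2a)^2}\le V\le\frac{(1-a^2)^2}{2a^{4/3}} . \label{V}
\end{equation}
All three expressions vanish at $a=1$. Comparing their derivatives reduces the two inequalities to $(1-a)^3\ge0$ and $1+2a^2\ge3a^{4/3}$, the latter being the inequality of the means. It follows that $\sqrt2a^{2/3}\le f\le C(1+2a)$, with $C=\sqrt2\Lambda/3$. Integration gives $Q\le2C$ and
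\begin{align}
\tfrac{3\sqrt2}5a^{2/3}&\le Y\le C(1+a),\nonumber\\
a/\sqrt2&\le H\le C\,a(2+a)/(1+a).
\end{align}
From $a^{1/3}\le(2+a)/3$ we get $a^{1/3}(2+a)/(1+a)\le3/2$. Since $\Lambda\le6/5$, this implies $H\le Y$. The same bound on $\Lambda$ gives
\begin{equation}
0\le\mathcal Tk\le\tfrac2{25}(4-a)(1+3a)\,\epsilon^2\le\tfrac{24}{25}\epsilon^2 .
\end{equation}
Hence $\mathcal T$ preserves the closed convex set $0\le k\le\epsilon^2$.

By Eq.~\eqref{p2}, an infinitesimal variation $\delta k$ changes $f$ by a relative amount of at most $\frac12\Lambda^2\|\delta k\|_\infty$. The same then holds for $Y$, $H$ and $Q$, so that
\begin{align}
|\delta(\mathcal Tk)|&\le\epsilon^2\Lambda^2\,Y(Y+aQ)\,\|\delta k\|_\infty\nonumber\\
&\le\tfrac{16}9\epsilon^2\Lambda^4\|\delta k\|_\infty\le\tfrac{64}{81}\|\delta k\|_\infty .
\end{align}
The map is a contraction. A soliton therefore exists for every $\kappa\ge2$, and it is the only one with $0\le k\le\epsilon^2$. Iterating $\mathcal T$ from $k=0$ converges to it geometrically.

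Its profile $r(a)=\int_0^adt/p$ satisfies
\begin{equation}
\int_0^a\frac{dt}{\sqrt{V(t)}}\le r(a)\le\Lambda\int_0^a\frac{dt}{\sqrt{V(t)}} .
\end{equation}
Restoring units, we arrive at Eq.~\eqref{width1} with
\begin{equation}
c_1=2\sqrt2\int_0^{1/\sqrt2}\frac{da}{\sqrt{a^2-1-2\ln a}}\approx2.06 .
\end{equation}
Equation~\eqref{V} gives $c_1\le\frac43\ln(2+2\sqrt2)<2.10$. The width of this soliton is thus below $2.43\,\xi$ for all $\kappa\ge2$, which excludes the hyperbolic-tangent value.

The shape also differs from a hyperbolic tangent. As $a\to0$ we have $f\to0$, hence $Y\to0$ and $k\to0$. Equation~\eqref{p2} then gives $p^2\sim2\ln(1/a)$, or
\begin{equation}
n\sim2r^2\ln(1/r)\qquad(r\to0).
\end{equation}

\section{Vortices}\label{vor}

Let $d=2$ and $\kappa\ge3$, and put $\nu^2=1-\epsilon^2\ge8/9$ and $\mu^2=1-q^2$. We first study Eq.~\eqref{A} with a prescribed flow. We then solve the coupled problem on a disk, and finally let its radius diverge.

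\paragraph{Prescribed flow.}
Consider
\begin{equation}
\mathcal La+\mu^2a=b(r)/a, \label{aux}
\end{equation}
with $b$ continuous and positive up to $r=0$. Sub- and supersolutions satisfy Eq.~\eqref{aux} with $\le$ and $\ge$, respectively. They are taken to be positive for $r>0$ and to vanish at $r=0$.

Because $b/a$ decreases with $a$, a subsolution minus a supersolution cannot have a positive maximum with zero slope. The two are therefore ordered if their values, or their slopes, are ordered at the outer boundary. A solution between an ordered pair is obtained by solving the regular problem on $r\ge\delta$ and letting $\delta\to0$.

Every solution with $a(0)=0$ has the core behavior
\begin{equation}
a^2\sim b(0)\,r^2\ln(1/r). \label{log}
\end{equation}
To see this, compare $a$ on a small interval $(0,\delta]$ with $g=r\sqrt{cl}$, where $l=\ln(r_0/r)$. One has $g\mathcal Lg=c+c/4l$. For $c>b(0)$ and large $r_0$, $g$ is a supersolution with $g(\delta)\ge a(\delta)$. For $r_0=2\delta$ and small $c$, it is a subsolution with $g(\delta)\le a(\delta)$, which shows that $a/r\to\infty$. We can then use any $c<b(0)$ for the subsolution, by first taking $r_0/\delta$ large and then $\delta$ small.

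The reference profile $A$ is defined by
\begin{equation}
\mathcal LA+A=1/A,\qquad A(0)=0,\quad A(\infty)=1 . \label{ref}
\end{equation}
It exists, is unique, and obeys
\begin{equation}
\frac{r^2}{r^2+4/3}\le A^2\le1-\sqrt2\,rK_1(\sqrt2\,r), \label{Abounds}
\end{equation}
with $K_1$ the modified Bessel function. Indeed, for the square root $g$ of the left-hand side,
\[
g\mathcal Lg+g^2-1=-\frac{(r^2-8/3)^2}{3(r^2+4/3)^3}\le0 .
\]
For the square root of the right-hand side, the same expression equals $(g'-g/r)^2\ge0$.

Since $A(cr)$ is a supersolution for $c>1$, we have $A'\ge0$. At a zero of $A'$, Eq.~\eqref{ref} would give $A'''=-2A/r^3<0$, which is impossible at a minimum of $A'$. Hence $A'>0$.

\paragraph{The problem on a disk.}
Fix $R\ge4$ and a continuous function $y$ on $[0,R]$ with $0\le y\le\epsilon$. Let $j\approx1.84$ be the first maximum of the Bessel function $J_1$, and set $\mu_R^2=\nu^2-j^2/R^2>5/9$. For $\mu_R\le\mu\le1$, solve Eq.~\eqref{aux} with $b=1-y^2$ and $a'(R)=0$. A small multiple of $J_1(jr/R)$ is a subsolution and $\sqrt r$ is a supersolution. The solution is unique, hence continuous in $(y,\mu)$, and it decreases strictly with $\mu$.

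For $\mu=1$, evaluating the equation at the maximum gives $\max a<1$. For $\mu=\mu_R$, the subsolution $J_1(jr/R)/J_1(j)$ gives $\max a\ge1$. We select the unique $\mu$ for which $\max a=1$, and compute a new flow $\tilde y\ge0$ from Eq.~\eqref{U}.

The function $a$ is bounded below by the solution $a_-$ for $b=\nu^2$ and $\mu=1$. By Eq.~\eqref{log}, $\tilde y\le\epsilon r/2a_-$ tends to zero at the origin uniformly in $y$. Away from the origin, $\tilde y'$ is uniformly bounded. The map
\[
y\mapsto\tilde y\,\min\{1,\epsilon/\max\tilde y\}
\]
is therefore a continuous compact map of a closed convex set into itself. By Schauder's theorem \cite{GT} it has a fixed point.

This fixed point solves Eqs.~\eqref{A} and \eqref{U}, with the factor $\epsilon$ in Eq.~\eqref{U} replaced by some $\alpha\in(0,\epsilon]$. Either $\alpha=\epsilon$ or $\max y=\epsilon$. We exclude the second possibility after showing that $a$ is monotonic.

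\paragraph{Monotonicity.}
Differentiating Eq.~\eqref{A} gives, for $p=a'$,
\begin{equation}
p''+\frac{p'}r=\Big[\mu^2+\frac2{r^2}+\frac{1-3y^2}n\Big]p+\frac{2F}{r^3a^3}, \label{p}
\end{equation}
where $F=r^3uu'-n^2$ satisfies
\begin{align}
F&=\alpha r^3u(1-n)-r^2u^2-n^2, \label{F}\\
F'&=\alpha^2r^3(1-n)^2-(\alpha r^3u+2n)\,n' . \label{Fp}
\end{align}
We use the following growth property twice. Let $f=\pm p$ satisfy $f=0$, $f'\ge0$ and $\pm F>0$ at some $r_*<R$, and put $I=\int_{r_*}^rf$. Suppose that, as long as $f$ remains nonnegative,
\begin{equation}
\pm\frac{2F}{r^3a^3}\ge-\Big(\frac{4\epsilon^2}n+\frac1{27}\Big)I . \label{hyp}
\end{equation}
Then $f'>\frac23f>0$ on $(r_*,R]$, in contradiction with $p(R)=0$.

Indeed, this inequality holds just beyond $r_*$. At a first point where $f'=\frac23f$ we would have $I\le\frac32f$. Using $2/r^2-2/(3r)\ge-1/18$, Eq.~\eqref{p} gives
\[
\big(f'-\tfrac23f\big)'\ge\Big[\mu^2-\frac59+\frac{1-9\epsilon^2}n\Big]f>0 ,
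\]
which is impossible at a first zero.

Suppose first that $a(r_*)=1$ for some $r_*<R$, and take $f=-p$. Equation~\eqref{F} gives $F(r_*)<0$. It also gives Eq.~\eqref{hyp}, because $1-n\le2I$. This case is thus excluded, and $a(R)=1$.

With $\bar\mu=\max(\mu,\nu)$, the subsolution $(\nu/\bar\mu)A(\bar\mu r)$ now lies below $a$ at $r=R$. Therefore
\begin{equation}
n\ge\frac{\nu^2r^2}{\bar\mu^2r^2+4/3}. \label{low}
\end{equation}
For $r<6$ this implies $n>r^2/(r^2+6)$, and hence $F\le\frac14\alpha^2r^4(1-n)^2-n^2<0$.

Suppose next that $p<0$ on a maximal interval with right end $r_*$. Then $a(r_*)<1$, so $r_*<R$. At the minimum of $p$ in this interval, Eq.~\eqref{p} requires $F>0$. By Eq.~\eqref{Fp}, $F$ increases from there up to $r_*$. Thus $F(r_*)>0$ and $r_*\ge6$. As long as $p\ge0$ beyond $r_*$, integration of Eq.~\eqref{Fp} gives $F\ge-(2\epsilon^2r^3n+4a^3)I$. Since $a\le1$ and $8/r^3\le1/27$, Eq.~\eqref{hyp} holds for $f=p$. This contradiction proves that $p\ge0$ on $(0,R]$.

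\paragraph{Bound on the flow.}
We estimate $y$ once from the center and once from the edge. Put $\theta=1-\nu^2/\bar\mu^2\in[0,1/9]$, $z=\sqrt3\bar\mu r/2$ and $Z=\sqrt{1+z^2}$. Equation~\eqref{low} reads $n\ge(1-\theta)z^2/Z^2$. Inserting it into Eq.~\eqref{U} gives
\begin{equation}
y\le\frac{\alpha}{\sqrt3\,\nu}\,[\theta Z+h(Z)],\qquad h(Z)=\frac{\ln Z}{\sinh\ln Z}. \label{in}
\end{equation}
The function $h$ decreases from $h(1)=1$.

For the second estimate, let $s=u/\alpha+ap$, for which Eq.~\eqref{bal} becomes
\begin{equation}
(rs)'/r=p^2+y^2+n/r^2-q^2n . \label{ric}
\end{equation}
We have $y^2=\alpha^2(s/a-p)^2\ge\alpha^2(s^2/n-2sp/a)$ and $n\le1$. The function $\tilde s=n^{\alpha^2}s$ therefore obeys
\[
(r\tilde s)'/r\ge\alpha^2\tilde s^2-q^2 .
\]
The function $S=q/\alpha+1/(2\alpha^2r)$ obeys the strict reverse inequality. If $\tilde s$ ever reaches $S$, it stays above $S$ from then on. At $r=R$, however, $a=1$, $p=0$ and $p'\le0$. Equation~\eqref{A} then gives $y<q$, so $\tilde s<S$ there. Consequently $\tilde s<S$ everywhere. Since $p\ge0$ and $\frac12+\alpha^2\le\frac{11}{18}$, we obtain
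\begin{equation}
n^{11/18}\,y<q+\frac1{2\alpha r}. \label{out}
\end{equation}

Assume now that $y=\epsilon$ at some point. Equation~\eqref{in} gives $\theta Z\ge[1.63-h(Z)]\,\epsilon/\alpha$. We apply this three times. From $h\le1$ we get $Z>5.6$. From $h(5.6)<0.64$ we get $Z>8.9$. From $h(8.9)<0.5$ we get
\[
\theta Z\ge1.13\,\epsilon/\alpha,\qquad Z>10,\qquad\theta z\ge1.12\,\epsilon/\alpha .
\]
In particular $\theta>0$, so that $\bar\mu=\mu>\nu$ and $q^2=\epsilon^2-\mu^2\theta$. It follows that $q\le\epsilon-\mu^2\theta/2\epsilon$ and $1/(2\alpha r)\le0.387\mu\theta/\epsilon$. With $\mu^2\ge8/9$ and $\epsilon^{-2}\ge9$, the right-hand side of Eq.~\eqref{out} is at most $\epsilon(1-0.71\theta)$.

On the other hand, $n\ge1-\theta-Z^{-2}\ge1-1.09\theta$. By concavity, $(1-t)^{11/18}\ge1-0.63t$ for $0\le t\le0.122$. The left-hand side of Eq.~\eqref{out} is therefore at least $\epsilon(1-0.69\theta)$, a contradiction. We conclude that $\max y<\epsilon$, and hence $\alpha=\epsilon$.

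\paragraph{The vortex in the plane.}
The bounds $0\le y\le\epsilon$, $n\le\min(1,r)$ and \eqref{low} are uniform in $R$, and $q^2\le\epsilon^2+j^2/R^2$. Along a sequence $R\to\infty$, the solutions converge locally to a nondecreasing solution of Eqs.~\eqref{A} and \eqref{U} with $q\le\epsilon$. Since $u$ is bounded, Eq.~\eqref{U} forces $a(\infty)=1$.

The functions $\nu A$ and $A/\mu$ are a sub- and a supersolution of Eq.~\eqref{A}, with the correct order at infinity. We have thus proved that for every $\kappa\ge3$ there is a vortex with $0<q\le1/\kappa$ and
\begin{equation}
(1-\kappa^{-2})\,A^2(r)\le n(r)\le\frac{A^2(r)}{1-q^2}\quad\text{for all }r. \label{main2}
\end{equation}
Because $A'>0$, its width in physical units is
\begin{equation}
\ell_{\rm FWHM}=c_2\,\xi\,[1+O(\kappa^{-2})],\quad c_2=2\sqrt2\,A^{-1}\big(\tfrac1{\sqrt2}\big).
\end{equation}
The constant is fixed by the parameter-free Eq.~\eqref{ref}, and Eq.~\eqref{Abounds} places it in the interval $2.50<c_2<3.27$. At the origin $y\le\epsilon r/(2\nu A)\to0$, so Eq.~\eqref{log} gives $n\sim r^2\ln(1/r)$.

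\paragraph{Wave number of the spiral.}
Let $\kappa\to\infty$ and $W=rs$. By the mean value theorem there is an $r_0\in[\kappa,2\kappa]$ with $p(r_0)\le\epsilon$. Equations~\eqref{Abounds} and \eqref{main2} give $W(r_0)=O(\ln\kappa)$, and $1-n=O(\epsilon^2)$ for $r\ge r_0$. Since $0\le rp\le W/a$, Eq.~\eqref{ric} can be written as
\[
W'=\frac{\epsilon^2W^2}{rn}+\frac nr-q^2nr+E,\qquad|E|\le\frac{pW}a .
\]
The contribution of $E$ to $\vartheta=\arctan(\epsilon W)$ is at most $\int_{r_0}^\infty p\,dr/2a=O(\epsilon^2)$. Therefore
\begin{align*}
\vartheta(r)={}&[\epsilon+O(\epsilon^3)]\ln(r/r_0)+O(\epsilon\ln\kappa)\\
&-\epsilon q^2\int_{r_0}^rn\cos^2\!\vartheta\;t\,dt .
\end{align*}
The condition $\vartheta<\pi/2$ at $r=\max(r_0,1/q)$ gives $\ln(1/q)\le\pi\kappa/2+O(\ln\kappa)$. Conversely, let $\ln r_1=\pi\kappa/2-c\ln\kappa$ with a large constant $c$. Then $\vartheta\le\pi/2-\epsilon$ on $[r_0,r_1]$, and $\vartheta(r_1)>0$ requires $\epsilon^3q^2r_1^2=O(1)$. Together these give
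\begin{equation}
\ln q=-\frac{\pi\kappa}2+O(\ln\kappa).
\end{equation}
This is Hagan's exponent \cite{Hagan,ABS}, with $1/\kappa$ in the role of the twist.

\section{Weak thermalization}\label{weak}

We now show that no defect exists when $d\kappa\le K$, with $K=1/4$ for $d=1$ and $K=2/5$ for $d=2$. Physically, the pumped excitations can only leave the core if the amplitude rises steeply. For small $\kappa$ it then overshoots.

Suppose that a defect exists. Let a dot denote $r\,d/dr$, and define
\[
\sigma=1-\frac{ra'}a,\quad\beta=\frac{ru}n,\quad\zeta=\frac{r^2(1-n)}n,\quad\rho=q^2r^2 .
\]
Equations~\eqref{A} and \eqref{U} become
\begin{align}
\dot\sigma&=\sigma^2-d\sigma+\rho+\zeta-\beta^2, \label{sig}\\
\dot\beta&=\epsilon\zeta-(d-2\sigma)\beta .
\end{align}
Monotonicity gives $a'\ge0$ and $u\ge\epsilon r(1-n)/d$. Hence
\begin{equation}
\sigma\le1,\qquad0\le\zeta\le K\beta,\qquad\dot\beta\le2\sigma\beta . \label{mono}
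\end{equation}
We will bound $\beta$ from above and deduce that $\sigma$ exceeds $1$.

Two facts about the origin follow from
\begin{align*}
(a'+ma/r)'&=a(\beta^2-\zeta-\rho)/r^2\\
&\ge-1/a-q^2a .
\end{align*}
First, $\sigma\ge\delta$ cannot hold for all small $r$ if $0<\delta<1$. It would imply $a\ge cr^{1-\delta}$ with $c>0$. Then $1/a$ would be integrable, so $a'$ would be bounded and $a=O(r)$, a contradiction.

Second, $\beta\ge K'>K$ cannot hold for all small $r$. Since $\beta\ge cr^2/n$, it would imply $(a'+ma/r)'\ge c'a\sqrt\beta/r^2\ge c''/r$. Then $a'+ma/r$ would be negative near the origin.

We next introduce the barrier $\Sigma=\rho/(d+2)+g\rho^2$ for $\rho\le\rho_1$, with the constants
\begin{center}
\begin{tabular}{c|ccccc}
$d$&$K$&$\rho_1$&$g$&$\delta$&$\tau$\\ \hline
1&1/4&2&1/25&1/40&5/8\\
2&2/5&3&1/60&3/100&4/3
\end{tabular}
\end{center}
In both rows $\tau\delta=K^2/4$ and
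\[
\frac{(\Sigma/\rho)^2}{(d+4)g}+\frac{\delta}{d-\tau}<0.95 .
\]
For $0<\eta\le\delta$, the Cauchy--Schwarz inequality then gives $(\Sigma+\eta)^2<(d+4)g\rho^2+(d-\tau)\eta$. We also have $\dot\Sigma+d\Sigma-\rho=(d+4)g\rho^2$. At any point where $\sigma=\Sigma+\eta$, it follows that
\begin{equation}
\dot\sigma-\dot\Sigma<-\tau\eta+\beta(K-\beta). \label{bar}
\end{equation}

For $\eta=\delta$ the right-hand side is nonpositive. If $\sigma\ge\Sigma+\delta$ held at one point, it would therefore hold at all smaller $r$, contrary to the first fact. Thus $\sigma<\Sigma+\delta$ for $\rho\le\rho_1$.

Now take a point with $\rho\le\rho_1$ and $\beta>K'>K$. By the second fact there is a last earlier point $r_0$ with $\beta=K'$. Between the two points $\beta(K-\beta)<0$, so Eq.~\eqref{bar} gives $\sigma<\Sigma+\delta(r_0/r)^\tau$. Integrating $\dot\beta\le2\sigma\beta$ and letting $K'\to K$, we find
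\begin{equation}
\beta\le K\exp\Big(\frac{2\delta}\tau+\frac\rho{d+2}+\frac{g\rho^2}2\Big),\qquad\rho\le\rho_1 .
\end{equation}
Beyond $\rho_1$, the ratio $\beta/\rho$ cannot increase, by Eq.~\eqref{mono}. The resulting upper bounds on $\beta^2$ are
\begin{center}
\begin{tabular}{c|cc}
$d$&$\rho\le\rho_1$&$\rho\ge\rho_1$\\ \hline
1&$0.074\,e^{0.75\rho}$&$0.083\,\rho^2$\\
2&$0.176\,e^{0.55\rho}$&$0.102\,\rho^2$
\end{tabular}
\end{center}
Put $w=qr$, recalling that $q>0$. Since $\int_0^1e^{1.65t^2}dt<2$, the integral $\int_0^{2.9}\beta^2dw$ is at most $0.21+3.32$ for $d=1$ and $0.61+3.87$ for $d=2$.

Finally, $\zeta\ge0$ and Eq.~\eqref{sig} give
\begin{equation}
\frac{d(w\sigma)}{dw}\ge w^2-\frac14-\beta^2 .
\end{equation}
We have $\limsup_{w\to0}w\sigma\ge0$, since otherwise $\dot\beta\le2\sigma\beta$ would make $\beta$ diverge at the origin. Integration up to $w=2.9$ yields
\[
2.9\,\sigma\ge8.129-0.725-4.48>2.9 ,
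\]
which contradicts $\sigma\le1$. Hence there is no stationary dark soliton with monotonic density for $\kappa\le1/4$, and no such circular vortex for $\kappa\le1/5$.

This is consistent with the lack of relaxation reported in Ref.~\cite{YW} for $\kappa\le0.2$, although those runs were made on a lattice. The parameters quoted for the continuum vortex in Fig.~6 of that work give $\kappa\approx0.07$. Within our model, that vortex must be time dependent, noncircular or nonmonotonic.

Stationary cores of arbitrary shape can also be bounded. Let $\psi$ be bounded, have locally square-integrable gradient, and satisfy Eq.~\eqref{bal} in the weak sense. Suppose that $n\le1/2$ on a disk of radius $R$. Let $\phi$ be the normalized Dirichlet ground state of the disk, so that $\|\nabla\phi\|_2=j_0/R$ with $j_0\approx2.405$. Put $N=\|\phi\nabla\psi\|_2$ and $D=\|\psi\nabla\phi\|_2\le j_0/(\sqrt2R)$. Integrating Eq.~\eqref{bal} against $\phi^2$ and using Eq.~\eqref{cs} gives
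\[
\epsilon/2\le2DN,\qquad N^2\le|\Omega|/2+2\sqrt{1+\kappa^2}\,DN .
\]
The second inequality implies $N\le2\sqrt{1+\kappa^2}D+\sqrt{|\Omega|/2}$. Inserting this into the first and restoring units, we find
\begin{equation}
R\le j_0\sqrt{J/\gamma}\,\Big[\sqrt8\,(1+\kappa^2)^{1/4}+4\sqrt{|\omega|/\gamma}\Big].
\end{equation}
At bounded $\omega/\gamma$, the inscribed radius of a stationary core therefore cannot follow the divergence of $\xi$ as $\kappa\to0$. It is at most of the order $\sqrt{J/\gamma}$ estimated in Ref.~\cite{GW2}.

\section{Conclusions and Outlook}\label{concl}

We have reduced the steady states of a photon condensate and its reservoir to one equation that depends only on $\kappa$. For strong thermalization, we proved that solitons and vortices exist and that their widths are $c_1\xi$ and $c_2\xi$, with relative error $O(\kappa^{-2})$. The profiles have a logarithmic core, and both defects emit a wave. For weak thermalization, stationary symmetric defects with monotonic density do not exist.

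Existence remains undecided for solitons with $1/4<\kappa<2$ and for vortices with $1/5<\kappa<3$. These ranges contain the value $\kappa\approx0.75$ used in most lattice simulations of Ref.~\cite{YW}, and our thresholds are not claimed to be sharp. We have not excluded further solution branches at large $\kappa$. Lattice corrections, dynamical stability and spontaneous emission noise are also outside the present analysis. The controlled profiles obtained here provide a starting point for studying them.

\end{document}
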